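\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\newcommand{\cehz}{c_{_{EHZ}}}
\newcommand{\tcehz}{\widetilde c_{_{EHZ}}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bp}{{\mathbf p}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Minkowski Billiards and Symplectic Capacity via Helly's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short, finite-dimensional proof of the theorem of Artstein-Avidan and Ostrover that the Ekeland-Hofer-Zehnder capacity of a Lagrangian product $K\times T$ is the least action of a closed $(K,T)$-billiard trajectory. Starting from the description of the capacity by closed characteristics of smooth convex bodies, the proof needs only Helly's theorem and the separation of convex sets.
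\end{abstract}

\section{Introduction and results}

A pair of convex bodies $K\subset\R^n_q$ and $T\subset\R^n_p$ determines a Minkowski billiard, in which $K$ is the table and lengths are measured by the support function of $T$ (see~\cite{GT}). Artstein-Avidan and Ostrover showed that the shortest closed trajectory of this billiard computes a symplectic capacity of $K\times T$. Their theorem underlies both the link between the conjectures of Viterbo and Mahler~\cite{AKO} and the counterexample to Viterbo's conjecture~\cite{HKO}. It reads as follows; the definitions are recalled in Section~\ref{sec-prelim}.

\begin{theorem}[Artstein-Avidan and Ostrover~{\cite[Theorem 2.13]{AO}}]\label{thm-main}
If $K\subset\R^n_q$ and $T\subset\R^n_p$ are smooth strictly convex bodies, then some closed $(K,T)$-billiard trajectory $\gamma^*$ satisfies
\[
\tcehz(K\times T)=A(\gamma^*)=\min\{A(\gamma)\ ;\ \gamma \text{ is a closed $(K,T)$-billiard trajectory}\}.
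\]
\end{theorem}

The minimum is over all closed trajectories, including those that glide along the boundary. Our purpose is to give a simple proof of this theorem. The trajectory $\gamma^*$ that we find is proper and has at most $n+1$ bouncing points.

The proof is built on one extremal problem. For two closed polygons $\bq=(q_1,\dots,q_m)$ and $\bp=(p_1,\dots,p_m)$ in $\R^n$, with indices modulo $m$ and repetitions allowed, set
\begin{gather}
A(\bq,\bp)=\sum_i\langle p_i,q_{i+1}-q_i\rangle=\sum_i\langle q_i,p_{i-1}-p_i\rangle,\label{eq-action}\\
\ell_T(\bq)=\sum_i h_T(q_{i+1}-q_i),\qquad \ell_{-K}(\bp)=\sum_i h_K(p_{i-1}-p_i),\nonumber
\end{gather}
and define $\mu=\mu(K,T)$ by
\begin{equation}\label{eq-mu}
\frac1\mu=\max\bigl\{A(\bq,\bp)\ ;\ m\le n+1,\ \ \ell_T(\bq)\le1,\ \ \ell_{-K}(\bp)\le1\bigr\}.
\end{equation}
We show that each of the three quantities in Theorem~\ref{thm-main} equals $\mu$. The resulting formula holds without any regularity assumption.

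\begin{theorem}\label{thm-formula}
For any two convex bodies $K\subset\R^n_q$ and $T\subset\R^n_p$, one has $\tcehz(K\times T)=\mu(K,T)$.
\end{theorem}

The key point is that, by Helly's theorem, a translate of $K$ covers every closed curve of length at most $\mu$, and the same is true with the roles of $K$ and $T$ exchanged. Applied to both polygons of a maximizer in~\eqref{eq-mu}, this gives a billiard trajectory, with no Lagrange multipliers. Applied to an arbitrary closed characteristic, it gives the lower bounds. The upper bound for the capacity is obtained by rounding the corners of the trajectory.

Let us compare this with earlier work. The proof in~\cite{AO} extends Clarke's dual action principle~\cite{Cl} to non-smooth convex bodies (cf.\ K\"unzle~\cite{Ku}). It uses weak compactness in a Sobolev space, measurable selections, a non-smooth multiplier rule, a minimax theorem and the Legendre transform. Rudolf~\cite{Ru} proved the billiard characterization for arbitrary convex bodies. He takes K\"unzle's non-smooth description of the capacity as his starting point, treats the case where $K$ is a polytope and $T$ is strictly convex, and then passes to the limit twice, using results from~\cite{KR}. None of these tools or results is needed below.

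The closest work in spirit is that of Akopyan, Balitskiy, Karasev and Sharipova~\cite{ABKS}, which builds on Bezdek and Connelly~\cite{BC} and on Bezdek and Bezdek~\cite{BB}. They characterize the shortest polygonal billiard trajectory as the shortest closed polygon that cannot be translated into the interior of $K$, and they quote~\cite{AO} for the relation with the capacity. The use of Helly's theorem to cover closed curves, the bound $n+1$, and the bilinear form~\eqref{eq-action} all belong to this line of work; see~\cite{BMP} for its history. Problem~\eqref{eq-mu} is a polygonal analogue of Clarke's problem (cf.~\cite{AK}, and Haim-Kislev's formula for polytopes~\cite{HK}). Finally, replacing billiard walls by steep potentials goes back at least to Benci and Giannoni~\cite{BG}, and Chaidez and Hutchings~\cite{CH} turned non-degenerate polygonal characteristics on polytopes into closed characteristics on their smoothings. Our smoothing is adapted to the given trajectory, so the orbit is explicit and no non-degeneracy is required. What we claim as new is the way these ideas are combined into a direct proof of Theorem~\ref{thm-main}.

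\medskip
\noindent{\bf Notations:} Convex bodies are compact and have non-empty interior. Translations affect nothing below, so we assume that $0\in int(K)$ and $0\in int(T)$. Of strict convexity we use only that the boundary contains no segment. We write $h_K(u)=\max_{x\in K}\langle x,u\rangle$ for the support function and $g_K$ for the gauge function. The outer normal cone at $x\in K$ is
\[
N_K(x)=\{u\ ;\ \langle x,u\rangle=h_K(u)\}.
\]
It is $\{0\}$ at interior points, and is the ray spanned by $\nabla g_K(x)$ at smooth boundary points. Closed curves are absolutely continuous, and their lengths are $\ell_T(q)=\int h_T(\dot q)\,dt$ and $\ell_{-K}(p)=\int h_K(-\dot p)\,dt$. For polygons this agrees with the notation above.

\medskip
\noindent{\bf Structure of Paper:} Section~\ref{sec-prelim} recalls the definitions and derives both theorems from three propositions. Two of these are proved in Section~\ref{sec-proofs}, and the third in Section~\ref{sec-rounding}.

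\section{Preliminaries}\label{sec-prelim}

\subsection{The Ekeland-Hofer-Zehnder capacity}

The Hamiltonian vector field of a smooth function $H$ on $\R^{2n}=\R^n_q\times\R^n_p$ is $X_H=(\nabla_pH,-\nabla_qH)$, and the action of a closed curve $\gamma=(q,p)$ is\footnote{In~\cite{AO} curves follow $-X_H$, and the action is computed as $\frac12\int(\langle q,\dot p\rangle-\langle p,\dot q\rangle)\,dt$. Reversing time passes between the two conventions and preserves the actions.}
\[
A(\gamma)=\int\langle p,\dot q\rangle\,dt=\int\langle q,-\dot p\rangle\,dt .
\]
Let $\Sigma=\{H\le1\}$ be a smooth convex body, where $1$ is a regular value of $H$. The closed characteristics on $\partial\Sigma$ are the periodic orbits of $X_H$ on $\partial\Sigma$. Up to parametrization they do not depend on $H$. Their least action is denoted by $\cehz(\Sigma)$. This is the definition used in~\cite{AO}, and by~\cite{EH,HZ} it agrees with the Ekeland-Hofer and Hofer-Zehnder capacities of $\Sigma$. For a general convex body the capacity is defined in~\cite{AO} as the infimum of $\cehz$ over the smooth convex bodies containing it. Thus,
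\begin{equation}\label{eq-cap}
\tcehz(K\times T)=\inf_{\Sigma}\ \inf_{\gamma}\ A(\gamma),
\end{equation}
where $\Sigma$ runs over the smooth convex bodies containing $K\times T$, and $\gamma$ over the closed characteristics on $\partial\Sigma$. We use nothing about the capacity beyond~\eqref{eq-cap}.

Since $\nabla H$ is an outer normal, every closed characteristic is a non-constant closed curve $\gamma=(q,p)$ in $\partial\Sigma$ with
\begin{equation}\label{eq-char}
(-\dot p,\dot q)\in N_\Sigma(\gamma)\quad\text{almost everywhere.}
\end{equation}
This condition makes sense for any convex body $\Sigma$.

\subsection{Minkowski billiards}

\begin{definition}[\cite{AO}]\label{def-billiard}
Let $K$ and $T$ be smooth. A closed $(K,T)$-billiard trajectory is a piecewise smooth\footnote{The term is used broadly in~\cite{AO}: the loop is continuous, has one-sided derivatives everywhere, and is smooth off a null set. Such a loop is absolutely continuous if its derivative is integrable. Otherwise its action, which is $\frac12\int h_{K\times T}(-\dot p,\dot q)\,dt$ by~\eqref{eq-char}, is infinite, and it does not affect the minimum.} loop $\gamma=(q,p)$ in $\partial(K\times T)$ such that, for some constant $d>0$,
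\[
\dot\gamma=d\,(\nabla g_T(p),0)\ \text{ on } int(K)\times\partial T,\qquad
\dot\gamma=d\,(0,-\nabla g_K(q))\ \text{ on } \partial K\times int(T),
\]
and whose one-sided derivatives on $\partial K\times\partial T$ have the form $(\alpha\nabla g_T(p),-\beta\nabla g_K(q))$, with $\alpha,\beta\ge0$ not both zero. It is called proper if it lies in $\partial K\times\partial T$ at only finitely many times.
\end{definition}

Every such trajectory satisfies~\eqref{eq-char} with $\Sigma=K\times T$. In particular $\langle p,\dot q\rangle=h_T(\dot q)$, so its action is the length $\ell_T(q)$ of its projection to the table.

\subsection{Reduction to three propositions}

The quantities $A(\bq,\bp)$, $\ell_T(\bq)$ and $\ell_{-K}(\bp)$ do not change when either polygon is translated. Once we fix $q_1=p_1=0$, the maximum in~\eqref{eq-mu} is taken over a compact set, and so it is attained. It is positive, as the pair $\bq=(0,v)$, $\bp=(v,0)$ shows for small $v\neq0$. By homogeneity in each polygon,
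\begin{equation}\label{eq-iso}
\mu\,A(\bq,\bp)\le\ell_T(\bq)\,\ell_{-K}(\bp)\qquad\text{whenever } m\le n+1 .
\end{equation}
In the first two propositions, $K$ and $T$ are arbitrary convex bodies.

\begin{proposition}\label{prop-exist}
There are polygons $\bq$ and $\bp$, with $2\le m\le n+1$ vertices $q_i\in\partial K$ and $p_i\in\partial T$, such that $A(\bq,\bp)=\mu$ and, for every $i$,
\begin{equation}\label{eq-law}
0\ne q_{i+1}-q_i\in N_T(p_i),\qquad 0\ne p_{i-1}-p_i\in N_K(q_i).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-lower}
Let $\Sigma$ be a convex body containing $K\times T$. Every non-constant closed curve $\gamma$ in $\partial\Sigma$ that satisfies~\eqref{eq-char} has $A(\gamma)\ge\mu$.
\end{proposition}

\begin{proposition}\label{prop-upper}
If $K$ and $T$ are smooth and strictly convex, then $\tcehz(K\times T)\le\mu$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
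Take $\bq$ and $\bp$ from Proposition~\ref{prop-exist}, and let $\gamma^*$ be the closed polygon
\begin{equation}\label{eq-stair}
\cdots\to(q_i,p_{i-1})\to(q_i,p_i)\to(q_{i+1},p_i)\to\cdots
\end{equation}
in $\R^{2n}$. Its action is $A(\bq,\bp)=\mu$. By strict convexity, its open edges lie alternately in $\partial K\times int(T)$ and in $int(K)\times\partial T$. By~\eqref{eq-law}, they point in the directions $(0,-\nabla g_K(q_i))$ and $(\nabla g_T(p_i),0)$, respectively. Traversed with these velocities, $\gamma^*$ is a proper $(K,T)$-billiard trajectory.

Proposition~\ref{prop-lower} with $\Sigma=K\times T$ shows that no closed trajectory has smaller action. The same proposition for smooth $\Sigma$, together with~\eqref{eq-cap}, gives $\tcehz(K\times T)\ge\mu$. Proposition~\ref{prop-upper} is the opposite inequality.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-formula}}]
As above, $\tcehz(K\times T)\ge\mu(K,T)$. Given $\lambda>1$, choose smooth strictly convex bodies with $K\subset K'\subset\lambda K$ and $T\subset T'\subset\lambda T$. By~\eqref{eq-mu}, $\mu$ is monotone and $1$-homogeneous in each body. Hence
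\[
\tcehz(K\times T)\le\tcehz(K'\times T')\le\mu(K',T')\le\lambda^2\mu(K,T),
\]
and we let $\lambda\to1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-formula} and Propositions~\ref{prop-exist} and~\ref{prop-lower} recover Rudolf's billiard characterization~\cite{Ru} for arbitrary convex bodies. Moreover, $\mu$ is the minimum of $\ell_T(\bq)\,\ell_{-K}(\bp)/A(\bq,\bp)$ over pairs with $m\le n+1$ and $A(\bq,\bp)>0$, and this quotient is additive in $K$ under Minkowski addition. The Brunn-Minkowski inequality $\mu(K_1+K_2,T)\ge\mu(K_1,T)+\mu(K_2,T)$ of~\cite{AO} follows at once.
\end{remark}

\section{Proof of Propositions~\ref{prop-exist} and~\ref{prop-lower}}\label{sec-proofs}

\subsection{Covering closed curves}

Helly's theorem (see e.g.~\cite{Sch}) states that a family of compact convex sets in $\R^n$ has a common point if every $n+1$ of its members do.

\begin{lemma}\label{lem-cover}
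Let $r\ge0$. A closed curve $q$ with $\ell_T(q)\le r\mu$ lies in a translate of $rK$. A closed curve $p$ with $\ell_{-K}(p)\le r\mu$ lies in a translate of $rT$.
\end{lemma}

\begin{proof}
For the first claim we need a point common to all the sets $q(t)-rK$. If there is none, Helly's theorem gives points $q_1,\dots,q_{n+1}$ of the curve with $\bigcap_i(q_i-rK)=\emptyset$. List them in their order along the curve. Since $h_T$ is sublinear, they form a polygon $\bq$ with $\ell_T(\bq)\le r\mu$.

The compact convex set $\prod_i(q_i-rK)$ misses the diagonal subspace of $(\R^n)^{n+1}$. Hence some linear functional $(u_1,\dots,u_{n+1})$ vanishes on the diagonal and is positive on this set, that is,
\[
\sum_i u_i=0,\qquad \sum_i\langle q_i,u_i\rangle>r\sum_i h_K(u_i).
\]
The first relation allows us to write $u_i=p_{i-1}-p_i$ for a closed polygon $\bp$. The second then gives
\[
\mu\,A(\bq,\bp)>r\mu\,\ell_{-K}(\bp)\ge\ell_T(\bq)\,\ell_{-K}(\bp),
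\]
contrary to~\eqref{eq-iso}. The second claim is proved in the same way, writing $u_i=q_{i+1}-q_i$ and using the other expression in~\eqref{eq-action}.
\end{proof}

\subsection{A maximizer is a billiard trajectory}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-exist}}]
Multiplying both polygons of a maximizer in~\eqref{eq-mu} by $\mu$, we obtain a pair with
\[
A(\bq,\bp)=\mu,\qquad \ell_T(\bq)\le\mu,\qquad \ell_{-K}(\bp)\le\mu .
\]
Choose such a pair with $m$ as small as possible. Then $2\le m\le n+1$. Deleting $q_i$ and $p_i$ increases neither length, and changes $A$ by $\langle p_{i-1}-p_i,\,q_{i+1}-q_i\rangle$. By the minimality of $m$, neither of these two vectors is zero.

By Lemma~\ref{lem-cover}, we may translate the polygons so that all $q_i\in K$ and all $p_i\in T$. Then
\begin{align*}
\mu&=\sum_i\langle p_i,q_{i+1}-q_i\rangle\le\sum_i h_T(q_{i+1}-q_i)\le\mu,\\
\mu&=\sum_i\langle q_i,p_{i-1}-p_i\rangle\le\sum_i h_K(p_{i-1}-p_i)\le\mu .
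\end{align*}
So equality holds term by term, which is~\eqref{eq-law}. As the normals in~\eqref{eq-law} are non-zero, $q_i$ and $p_i$ are boundary points.
\end{proof}

\subsection{Bounding the action from below}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-lower}}]
Write $\gamma=(q,p)$. By~\eqref{eq-char} and the inclusion $K\times T\subset\Sigma$,
\[
\langle q,-\dot p\rangle+\langle p,\dot q\rangle=h_\Sigma(-\dot p,\dot q)\ge h_K(-\dot p)+h_T(\dot q).
\]
Integrating gives $2A(\gamma)\ge\ell_{-K}(p)+\ell_T(q)>0$. By Lemma~\ref{lem-cover}, $q$ lies in $x+rK$ for some $x$, where $r=\ell_T(q)/\mu$. Using the arithmetic-geometric mean inequality in the last step,
\[
A(\gamma)=\int\langle q-x,-\dot p\rangle\,dt\le r\,\ell_{-K}(p)=\frac{\ell_T(q)\,\ell_{-K}(p)}{\mu}\le\frac{A(\gamma)^2}{\mu}.
\]
Hence $A(\gamma)\ge\mu$.
\end{proof}

\section{Rounding the corners}\label{sec-rounding}

It remains to build a smooth convex body that almost contains $K\times T$ and has a closed characteristic of action close to $\mu$. We take the tangent hyperplanes along $\gamma^*$ and soften them. Because they are flat, the motion near each corner stays in a two-dimensional plane, where it follows a level curve.

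\begin{proof}[{\bf Proof of Proposition~\ref{prop-upper}}]
Let $\gamma^*$ be the polygon~\eqref{eq-stair}.

\medskip
\noindent{\bf Step I: The body.} Let $\mathcal F$ be the finite set of linear functions on $\R^{2n}$ consisting of
\[
(q,p)\mapsto\langle\nabla g_K(q_i),q\rangle,\qquad (q,p)\mapsto\langle\nabla g_T(p_i),p\rangle\qquad(1\le i\le m),
\]
each distinct function counted once, and of $\pm\delta$ times the $2n$ coordinate functions. Here $\delta>0$ is so small that these last functions are less than $1$ on $K\times T$. All members of $\mathcal F$ are at most $1$ on $K\times T$. By strict convexity, the two displayed functions attain the value $1$ there exactly on $\{q_i\}\times T$ and on $K\times\{p_i\}$, respectively. Together with~\eqref{eq-law}, this shows:
\begin{itemize}
\item[(a)] Each edge $E$ of $\gamma^*$ has a function $f_E\in\mathcal F$ that equals $1$ on $E$, and $E$ points in the direction of the constant vector field $X_{f_E}$.
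\item[(b)] Let $z$ be a vertex, and let $f_1$ and $f_2$ be the functions of its incoming and outgoing edges. Then $f_2$ strictly increases along the incoming edge, $f_1$ strictly decreases along the outgoing edge, and every other $f\in\mathcal F$ has $f(z)<1$.
\end{itemize}
For small $\varepsilon>0$, choose a smooth convex function $\varphi:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,1-\varepsilon]$ and has $\varphi(1)=1$. Set
\[
H=\sum_{f\in\mathcal F}\varphi\circ f,\qquad \Sigma=\{H\le1\},\qquad\text{so that}\quad X_H=\sum_{f\in\mathcal F}\varphi'(f)\,X_f .
\]
The function $H$ is smooth and convex, and it vanishes on $(1-\varepsilon)(K\times T)$. In particular, $1$ is a regular value. The coordinate functions in $\mathcal F$ make $\Sigma$ bounded. So $\Sigma$ is a smooth convex body containing $(1-\varepsilon)(K\times T)$. Note that at points where $f\le1-\varepsilon$, the function $f$ contributes neither to $H$ nor to $X_H$.

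\medskip
\noindent{\bf Step II: The orbit.} Let $z$, $f_1$, $f_2$ be as in (b), and let $\Pi$ be the affine plane containing the two edges at $z$. By (a) and (b), $(f_1,f_2)$ are affine coordinates on $\Pi$. In these coordinates, the square $[1-\varepsilon,1]^2$ shrinks to $z$ as $\varepsilon\to0$. Hence, for small $\varepsilon$, every other $f\in\mathcal F$ is less than $1-\varepsilon$ on this square. There we have
\[
H=\varphi(f_1)+\varphi(f_2),\qquad X_H=\varphi'(f_1)X_{f_1}+\varphi'(f_2)X_{f_2}.
\]
Since $\varphi$ increases strictly from $0$ to $1$ on $[1-\varepsilon,1]$, the set $\{H=1\}$ meets the square in an arc. This arc joins the point $(1,1-\varepsilon)$ of the incoming edge to the point $(1-\varepsilon,1)$ of the outgoing edge. Along it, $X_H$ is a non-zero combination of the two edge directions with non-negative coefficients. Thus $X_H$ is parallel to $\Pi$. As it also preserves $H$, it is tangent to the arc, and it runs from the incoming edge to the outgoing one.

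Replace each corner of $\gamma^*$ by its arc, and call the resulting loop $\gamma_\varepsilon$. What remains of an edge $E$ is a segment. At both of its endpoints every $f\ne f_E$ is at most $1-\varepsilon$, and by linearity the same holds on the whole segment. So on this segment $H=1$ and $X_H=\varphi'(1)X_{f_E}$, which points along $E$. Therefore $\gamma_\varepsilon$, suitably parametrized, is a periodic orbit of $X_H$ on $\partial\Sigma$.

\medskip
\noindent{\bf Step III: The action.} The actions of $\gamma_\varepsilon$ and $\gamma^*$ differ by the symplectic areas of the $2m$ corners that were cut off. Each of these lies in a planar square of diameter $O(\varepsilon)$, so $A(\gamma_\varepsilon)=\mu+O(\varepsilon^2)$. The smooth convex body $(1-\varepsilon)^{-1}\Sigma$ contains $K\times T$, and $(1-\varepsilon)^{-1}\gamma_\varepsilon$ traverses a closed characteristic on its boundary at least once. By~\eqref{eq-cap},
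\[
\tcehz(K\times T)\le(1-\varepsilon)^{-2}\bigl(\mu+O(\varepsilon^2)\bigr).
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{remark}
A reader who takes Clarke's principle for smooth bodies as known, as is done in~\cite{AO}, may skip this section. That principle (see~\cite{Cl,HZ}) gives $4\,\cehz(\Sigma)\,A(\gamma)\le\bigl(\int h_\Sigma(-\dot p,\dot q)\,dt\bigr)^2$ for every smooth convex body $\Sigma$ and every closed curve $\gamma=(q,p)$. Taking $\gamma=\gamma^*$ and letting $\Sigma$ decrease to $K\times T$ yields $4\mu\,\tcehz(K\times T)\le(2\mu)^2$. The construction above makes this citation unnecessary.
\end{remark}

\end{document}
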